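\documentclass[10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\Exp}{\mathrm{Exp}}

\begin{document}

\title{Counting unlabelled planar graphs in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Labelled planar graphs are known to be countable in polynomial time. Pak conjectured in 2018 that the same holds for unlabelled plane triangulations and for unlabelled $3$-connected planar graphs, that is, for the combinatorial types of convex polyhedra. We prove this conjecture and extend it to all planar graphs: the number of isomorphism types of planar graphs with $n$ vertices and $m$ edges is computable in time polynomial in $n$. We obtain the same result for connected and for $2$-connected planar graphs, and for graphs without a $K_{3,3}$-minor. The proof applies two devices from weighted model counting, multiplicity configurations and cancellation by weights $1$ and $-1$, to the orbits of a symmetry of the sphere.
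\end{abstract}

\section{Introduction}

To count a class of graphs in the \emph{unlabelled} sense is to determine the number of isomorphism types of its $n$-vertex members. Following Wilf \cite{wilf}, we ask for an algorithm that does this in time polynomial in $n$. The standard tool is Burnside's lemma, which replaces isomorphism types by labelled graphs carrying an automorphism and sorts these by cycle type. There are $\exp(\Theta(\sqrt n))$ cycle types, and this shows in the running times of recent algorithms for unlabelled regular graphs \cite{chengxu} and chordal graphs \cite{sun}. For the corresponding problem in logic, see \cite{kuzelka}.

We study planar graphs, whose enumeration is among the unsolved problems listed by Harary and Palmer \cite{hp}. The labelled case has since been settled, both algorithmically \cite{bgk} and asymptotically \cite{gn}. The unlabelled case reduces to counting $3$-connected planar graphs together with their automorphisms \cite{walshgraphs,gllw,cfks}. These are the graphs of convex polyhedra. They have been counted with a root \cite{ms} and up to orientation-preserving homeomorphism \cite{walshmaps,fusy}, so the difficulty lies with the symmetries that reverse orientation. Wormald \cite{wormald} handled such symmetries for maps without a connectivity requirement. (We recall that Walsh mentions unpublished extensions by Wormald to higher connectivity, but we know of no published account.) Symmetric triangulations are studied in \cite{tutte80,ks}. In his ICM survey, Pak \cite[Conjecture 1.3]{pak} conjectured that the numbers of unlabelled plane triangulations and of unlabelled $3$-connected planar graphs with $n$ vertices are computable in polynomial time. The conjecture is again listed as open in \cite{pak22}.

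In this paper we prove the conjecture, with the number of edges as a second parameter (Theorem \ref{polyhedra}). In fact we compute the complete cycle index of the $3$-connected planar graphs. From it we derive a polynomial time algorithm for counting all unlabelled planar graphs by vertices and edges (Theorem \ref{planar}).

Our method comes from the work of Kuusisto and Lutz \cite{kl} on weighted model counting, which combines two ideas. One is to sort the elements of a model into boundedly many types and to remember only the \emph{multiplicity configuration}, that is, how often each type occurs. The other is to admit unwanted patterns and to label them optionally with weight $-1$, so that every model containing one is cancelled. This second idea also underlies the Skolemization of \cite{bmd}. We apply both to the \emph{orbits} of an automorphism. A symmetry of the sphere has boundedly many types of orbits, so there are polynomially many configurations. The unwanted patterns are the orbits of the short cycles that witness a failure of $3$-connectivity. Rotations, reflections and rotary reflections are thereby all treated by the same argument.

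Several further ingredients are classical. We use Tutte's method of deleting a root edge \cite{tutte63}, here applied to an entire orbit of edges, and Otter's method of unrooting trees \cite{otter}. Our cycle indices are variants of those of Walsh \cite{walshgraphs}. The removal of short cycles from maps in order of length appears in \cite{ms,bg}, and inversion of sums over trees is familiar from the theory of operads \cite{gk}. The equations of Section \ref{graphs} are in substance those of \cite{walshgraphs,gllw,cfks}; what we add there is their evaluation in polynomial time.

\section{Preliminaries}

All structures are finite. Graphs are simple unless called multigraphs, and a $k$-connected graph has more than $k$ vertices.

\subsection{Masses and indices}\label{masses}

Let $\mathcal K$ be a class of structures with an isomorphism invariant weight $\mathrm{wt}$. Its \emph{mass} is the formal sum
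\[
\mass(\mathcal K):=\sum_{A}\frac{\mathrm{wt}(A)}{|\Aut(A)|},
\]
where $A$ ranges over isomorphism types. Equivalently, we take the weighted model count of $\mathcal K$ over an $n$-element domain, divide by $n!$, and sum over $n$. The following standard fact is proved in Appendix \ref{appmass}.

\begin{lemma}\label{fibre}
Suppose that every $A\in\mathcal K$ determines a structure $A_0$, its base, compatibly with isomorphisms. For a structure $B$, let $\mathcal K_B$ consist of the structures $A\in\mathcal K$ equipped with an isomorphism $A_0\to B$. Then
\[
\mass(\mathcal K)=\sum_B \mass(\mathcal K_B)/|\Aut(B)|.
\]
\end{lemma}

In particular, if we equip a structure with one out of $k$ possible roots, its contribution to the mass is multiplied by $k$.

A \emph{pair} $(A,g)$ consists of a structure $A$ and an automorphism $g$ of $A$. Its \emph{monomial} has one variable for each $g$-orbit of certain parts of $A$, such as vertices or faces. The first subscript of a variable is always the length of the orbit. The \emph{size} of a monomial is the sum of these lengths. The \emph{index} of a class is the mass of its pairs, weighted by their monomials. Thus the index is
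\[
\sum_A\frac1{|\Aut(A)|}\sum_{g\in\Aut(A)}\mathrm{mon}(A,g).
\]
If we replace the variable of each orbit of length $\ell$ by $t^\ell$, with one variable $t$ for each sort of part, then the monomial no longer depends on $g$. The index thereby becomes the generating function of the isomorphism types.

We write $\psi_k$ for the ring homomorphism that multiplies all orbit lengths by $k$. It raises ordinary counting variables, such as $t$, to the $k$th power. Suppose that $g$ cyclically permutes $k$ disjoint structures. Then their union, together with $g$, is determined by any one of them together with the restriction of $g^k$, and that pair can be arbitrary. The monomial of the union is obtained by applying $\psi_k$ to the monomial of that pair.

\subsection{Maps}

A \emph{map} is a tuple $M=(S,e,b,w)$, where $S$ is a nonempty set of \emph{sides} and $e,b,w$ are fixed point free involutions of $S$ that generate a transitive group. The \emph{faces} are the orbits of $\langle b,w\rangle$, and the \emph{degree} of a face is its number of sides. We view a face as a polygon whose corners are alternately black and white. The involution $b$ exchanges the two sides at a black corner, and $w$ does the same at a white corner. Gluing each side $s$ to $e(s)$, with colours matching, produces a closed surface. The \emph{edges}, \emph{black vertices} and \emph{white vertices} are the orbits of $\langle e\rangle$, $\langle e,b\rangle$ and $\langle e,w\rangle$, respectively.

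So our maps are the properly two-coloured connected multigraphs, with at least one edge, that are cellularly embedded in a closed surface. Isomorphisms preserve colours and may reverse orientation. An automorphism that fixes a side is the identity. A map is \emph{spherical} if its surface is the sphere. A \emph{quadrangulation} is a spherical map whose faces all have degree $4$, and it is \emph{simple} if it has no parallel edges.

\subsection{Types and configurations}\label{types}

Let $\Gamma_4:=\{1,b,w,bw\}$ be the Klein four-group, and let $\Gamma_2:=\{1,b\}$. For $d\in\{2,4\}$, the group $\Gamma_d$ acts simply transitively on the sides of any face of degree $d$. Let $g$ be an automorphism, and suppose that the orbit of the face has length $\ell$. Since $g^\ell$ commutes with $\Gamma_d$, it acts on the face as a unique element $\gamma\in\Gamma_d$. This element is the same for all faces in the orbit, and we call it the \emph{twist} of the orbit.

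The monomial of $(M,g)$ has a factor $x_\ell$ for each orbit of $\ell$ black vertices, a factor $y_\ell$ for each orbit of $\ell$ white vertices, and a factor $a^{(d)}_{\ell,\gamma}$ for each orbit of $\ell$ faces of degree $d\in\{2,4\}$ with twist $\gamma$. The variables are our orbit types, and the exponents form a multiplicity configuration. A monomial is \emph{thin} if at most four different lengths occur in it.

\begin{lemma}\label{thin}
If $M$ is spherical, then the monomial of $(M,g)$ is thin.
\end{lemma}

\begin{proof}
The automorphism $g$ is induced by a homeomorphism of some finite order $m$ that permutes the centres of the faces. By the theorem of Ker\'ekj\'art\'o (see \cite{ck}), every homeomorphism of the sphere of finite order is conjugate to an orthogonal transformation. Such a transformation is a rotation about an axis, possibly followed by the reflection in the equatorial plane, and its powers have the same form. The poles have orbits of length $1$ or $2$. A power that fixes any other point is the identity or that reflection. Hence all orbit lengths belong to $\{1,2,m/2,m\}$.
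\end{proof}

There are eight variables of each length, so there are at most $(N+1)^{36}$ thin monomials of size at most $N$. The remaining monomials span an ideal that is closed under every $\psi_k$. We let $\mathcal R_N$ denote the quotient of the ring of rational power series by this ideal. Sums, products and the operations $\psi_k$ in $\mathcal R_N$ require polynomially many operations on coefficients.

A computation is \emph{efficient} if it takes polynomial time when operations on coefficients have unit cost, never branches on the value of a coefficient, and divides only by positive integers of polynomial magnitude. An index is \emph{tractable} if its terms of size at most $N$ can be listed efficiently, with $N$ given in unary.

An efficient computation of a number of $n$-vertex graphs yields a polynomial time algorithm in the usual sense. Indeed, the result is a nonnegative integer below $2^{n^2}$. We can therefore run the computation modulo each of the first $n^2$ primes that exceed all divisors used, and apply the Chinese remainder theorem.

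\section{Counting for polyhedra}

We now show that the index of the $3$-connected planar graphs is tractable.

\subsection{The counting strategy}\label{strategy}

Let $G$ be a connected graph embedded in the sphere, and colour its vertices black. Place a white vertex in each face, join it to every corner of that face, and erase the edges of $G$. The result is a quadrangulation, the \emph{radial map} of $G$, with one face for each edge of $G$. We use two classical facts.

\begin{enumerate}
\item A quadrangulation is the radial map of a $3$-connected graph if and only if it is simple, has at least four vertices of each colour, and each of its $4$-cycles bounds a face \cite{ms}.
\item Every isomorphism between $3$-connected graphs embedded in the sphere extends to a homeomorphism of the sphere \cite{whitney}. It thus induces a unique isomorphism of the radial maps.
\end{enumerate}

So we must count pairs $(M,g)$ in which $M$ has no cycles of length $2$ and no non-facial cycles of length $4$. We first ignore these conditions and count all spherical maps with faces of degree $2$ or $4$ (Section \ref{unrestricted}). We then allow orbits of offending cycles to be marked, at a weight of $-1$ each. Cutting along the marked cycles turns a map into a tree of smaller maps, on which the condition under consideration is not imposed. Such trees can be counted (Section \ref{trees}). In the resulting signed count, the offending maps cancel, apart from one family that is easily discarded (Section \ref{cancel}).

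\subsection{Unrestricted maps}\label{unrestricted}

An \emph{anchored map} is a triple $(M,g,s)$, where $M$ is spherical, $g$ is an automorphism and $s$ is a side. The faces in the orbit of the face of $s$ are \emph{outer} and may have any degree. All other faces are \emph{inner} and must have degree $2$ or $4$. The weight of an anchored map with $k$ edges is $u^k$ times the variables of its orbits of vertices and of inner faces. Here $u$ is a counting variable.

A \emph{rim} is a tuple $(O,b,w,g,s)$, where $(O,b,w)$ is a disjoint union of polygons, $g$ is an automorphism that permutes them transitively, and $s\in O$. A rim is determined up to isomorphism by the number $\ell$ of its polygons, their degree, and the position of $g^\ell s$ relative to $s$. Hence there are polynomially many rims with at most $2N$ sides.

The outer faces of an anchored map form a rim. We let $W(F)$ be the mass of the anchored maps whose rim is isomorphic to $F$. Neither rims nor anchored maps have nontrivial automorphisms, so $W(F)$ is a plain sum of weights.

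We shall compute $W(F)$ by deleting the orbit of the edge at $s$. A \emph{patch} $\Pi$ on $F=(O,b,w,g,s)$ records how this orbit is attached. It consists of the following data.
\begin{enumerate}
\item A side $s'$. Either $s'\in O$, or $s'$ is the distinguished side of one additional rim, whose polygons have degree $2$ or $4$.
\item A fixed point free involution $e_0$ of $D:=\{g^is,\,g^is'\mid i\in\mathbb Z\}$ such that $e_0(g^is)=g^is'$ for all $i$.
\end{enumerate}
The involution $e_0$, if it exists, is determined by the first item. So the patches with at most $2N$ sides can be listed in polynomial time. Every anchored map with rim $F$ determines a patch by $s':=e(s)$.

Gluing the polygons of a patch along $e_0$ gives a compact surface. We let $k(\Pi)$ denote the number of its components. Each of them contains a polygon of $F$, so $g$ permutes them transitively. The boundary circles of the surface are called \emph{holes}. Each hole is a polygon made of sides outside $D$. Formally, its involution $b'$ sends a side $r$ to the first term of $br,\ be_0br,\ be_0be_0br,\dots$ that lies outside $D$, and $w'$ is defined similarly. The patch is \emph{planar} if every component becomes a sphere when its holes are capped with discs.

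Let $\nu(\Pi)$ be the product of $u^{|D|/2}$, the variables of the orbits of interior vertices of the surface, and the variable of the additional orbit of polygons if there is one. Let the orbits of holes have lengths $\ell_1,\ell_2,\dots$, and choose a side $s_i$ in the $i$th orbit. That orbit forms a rim $F_i$ with automorphism $g$ and side $s_i$. The single hole containing $s_i$ forms a rim $F_i^\circ$ with automorphism $g^{\ell_i}$.

\begin{lemma}\label{recursion}
With $\Pi$ ranging over the planar patches on $F$, we have
\begin{align}
W(F)={}&\sum_{k(\Pi)=1}\nu(\Pi)\prod_i\psi_{\ell_i}W(F_i^\circ)\notag\\
&+\sum_{k(\Pi)\geq2}\nu(\Pi)\sum_{j:\ \ell_j=k(\Pi)}W(F_j)\prod_{i\neq j}\psi_{\ell_i}W(F_i^\circ).\label{rec}
\end{align}
\end{lemma}

\begin{proof}
Fix a patch $\Pi$, and consider a pair $(M,g)$ that extends it. For the moment we do not require the surface of $M$ to be connected or spherical. Remove the sides in $D$, and use $b',w'$ in place of $b,w$ on the other sides of the patch. This gives a disjoint union $M'$ of maps, possibly empty. Its faces are the holes and the faces of $M$ outside the patch. Its vertices are those vertices of $M$ that are not interior to the patch. Conversely, any such $(M',g)$ that has the holes among its faces gives back a unique $(M,g)$.

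Let $T$ be the bipartite multigraph whose nodes are the components of $\Pi$ and of $M'$, with one edge for each hole. Then $M$ is connected if and only if $T$ is. Each node represents a closed surface, after capping in the case of $\Pi$. The Euler characteristic of $M$ is the sum of the characteristics of these surfaces, minus twice the number of holes. A closed connected surface has characteristic at most $2$, with equality only for the sphere. It follows that $M$ is a spherical map if and only if $\Pi$ is planar, all components of $M'$ are spherical, and $T$ is a tree.

Suppose that this holds. If $k(\Pi)=1$, then $T$ is a star, so every component of $M'$ contains exactly one hole. The components on the $i$th orbit of holes are permuted cyclically by $g$. They are thus specified by one anchored map with rim $F_i^\circ$, and they contribute the factor $\psi_{\ell_i}W(F_i^\circ)$.

Now let $k(\Pi)\geq2$. The action of $g$ on $T$ preserves the bipartition, so it fixes a node. This node must be a component $K$ of $M'$. By transitivity, $K$ is adjacent to every component of $\Pi$, and therefore all other components of $M'$ are leaves of $T$. The holes in $K$, one for each component of $\Pi$, form a single orbit, say the $j$th. Hence $\ell_j=k(\Pi)$, and $K$ is an anchored map with rim $F_j$. The other orbits are filled as in the first case.

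Conversely, every choice of anchored maps on the right hand side of (\ref{rec}) makes $T$ a tree. In the second sum this holds because an orbit of $k(\Pi)$ holes meets every component of $\Pi$ exactly once. We thus have a weight preserving bijection.
\end{proof}

\begin{proposition}\label{base}
The index of the spherical maps whose faces have degree $2$ or $4$ is tractable.
\end{proposition}

\begin{proof}
We work in $\mathcal R_N[u]/(u^{N+1})$. Rims and patches with more than $2N$ sides contribute zero, so only polynomially many are relevant. Since $u$ divides every $\nu(\Pi)$, Equation (\ref{rec}) expresses the coefficients of $u^k$ in all the series $W(F)$ by coefficients of lower powers. We can therefore compute all of them efficiently.

A map with $k$ edges has $2k$ sides, and by Euler's formula its monomials have size $k+2$. By Lemma \ref{fibre}, the terms of this size in the index add up to
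\[
\frac1{2k}\sum_F a(F)\,[u^k]W(F).
\]
Here $F$ ranges over the rims with polygons of degree $2$ or $4$, and $a(F)$ is the variable of the corresponding orbit of faces. By Lemma \ref{thin}, no term of size at most $N$ is lost in $\mathcal R_N$.
\end{proof}

\subsection{The combinatorics of trees}\label{trees}

The next result will be used three times, twice with weight $-1$ and once with weight $1$. We therefore state it without reference to maps.

Fix a number $\varepsilon$ and a finite abelian group $\Gamma$ in which $\gamma^2=1$ for all $\gamma$. Let $\Gamma$ act on a finite set $V_0$ of possibly coloured vertices, and let $v_\gamma$ be the monomial of the orbits of $\gamma$ on $V_0$.

A \emph{piece} is a structure with vertices and \emph{ports}. A port is a set of \emph{flags} on which $\Gamma$ acts simply transitively. Each flag $f$ comes with a colour preserving injection $\iota_f$ from $V_0$ to the vertices of the piece, such that $\iota_{\gamma f}=\iota_f\circ\gamma$. The twist of an orbit of ports is defined as for faces. The monomial of a piece with an automorphism contains the variables of the vertex orbits and a variable $a_{\ell,\gamma}$ for each orbit of $\ell$ ports with twist $\gamma$. It may also record orbits of other parts of the piece. Pieces are divided into finitely many \emph{kinds} $\kappa$, with indices $Z_\kappa$, and we fix a symmetric relation $\sim$ on the kinds.

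A \emph{link} is a $\Gamma$-equivariant bijection between two ports that belong to pieces of kinds $\kappa\sim\kappa'$. An \emph{assembly} is a set of pieces and links that form a tree, with each port used in at most one link. Its vertices are those of the pieces, where $\iota_f(v)$ is identified with $\iota_{f'}(v)$ whenever $f$ and $f'$ are linked. The weight of an assembly with an automorphism has a factor $\varepsilon$ for each orbit of links, and the usual variables for the orbits of vertices, unlinked ports and other parts. We assume that each monomial arises from finitely many assemblies, and we let $\mathcal T$ be the mass of all these pairs.

A \emph{branch} of twist $\gamma$ is a triple $(T,g,f)$, where $(T,g)$ is such a pair and $f$ is a flag of an unlinked port with $gf=\gamma f$. We call this port and its piece the \emph{root port} and the \emph{root piece}. The weight of the branch is that of $(T,g)$ divided by $a_{1,\gamma}v_\gamma$, so the root port and its vertices are omitted. Let $Y_{\kappa,\gamma}$ be the mass of the branches of twist $\gamma$ with a root piece of kind $\kappa$. Finally, let $\sigma_\kappa$ be the substitution
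\[
a_{\ell,\gamma}\ \mapsto\ a_{\ell,\gamma}+\varepsilon\sum_{\kappa'\sim\kappa}\psi_\ell Y_{\kappa',\gamma}.
\]

\begin{lemma}\label{treelemma}
We have
\begin{align}
Y_{\kappa,\gamma}&=|\Gamma|\;\sigma_\kappa\Bigl(\frac1{v_\gamma}\,\frac{\partial Z_\kappa}{\partial a_{1,\gamma}}\Bigr),\label{branch}\\
\mathcal T&=\sum_\kappa\sigma_\kappa Z_\kappa-\frac{\varepsilon}{2|\Gamma|}\sum_{\gamma\in\Gamma}v_\gamma\Bigl(\sum_{\kappa\sim\kappa'}Y_{\kappa,\gamma}Y_{\kappa',\gamma}-\sum_{\kappa\sim\kappa}\psi_2Y_{\kappa,1}\Bigr),\label{tree}
\end{align}
where the sum over $\kappa\sim\kappa'$ is over ordered pairs. Iterating (\ref{branch}) $j$ times, starting from zero, gives the masses of the branches that have at most $j$ pieces on each path from the root.
\end{lemma}

\begin{proof}
Fix a piece of kind $\kappa$ with an automorphism $g$, and consider its extensions to assemblies with an automorphism. The orbits of ports are treated independently of each other. Take an orbit of length $\ell$ and twist $\gamma$, and choose a flag in it. The orbit may stay unlinked, which contributes $a_{\ell,\gamma}$. Otherwise $g$ cyclically permutes the $\ell$ subtrees attached to it. These are specified by the subtree at the chosen flag, the restriction of $g^\ell$ to that subtree, and the flag linked to the chosen one. This is an arbitrary branch of twist $\gamma$ with a root piece of some kind $\kappa'\sim\kappa$. The new orbit of links contributes $\varepsilon$. So the mass of the extensions is obtained by applying $\sigma_\kappa$ to the monomial of the piece.

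The number of flags $f$ of the piece with $gf=\gamma f$ is $|\Gamma|$ times the exponent of $a_{1,\gamma}$. Lemma \ref{fibre} now gives (\ref{branch}) and the claim on iteration. It also shows that $\sum_\kappa\sigma_\kappa Z_\kappa$ is the mass of the pairs $(T,g)$ with a distinguished piece that is mapped to itself.

A link that is mapped to itself is \emph{straight} if both of its ports are preserved, and \emph{flipped} otherwise. For every $(T,g)$ we have
\[
\#\text{invariant pieces}-\#\text{straight links}+\#\text{flipped links}=1.
\]
Indeed, either the invariant pieces and straight links form a nonempty subtree and no link is flipped, or there is no invariant piece and exactly one link is flipped. It remains to find the masses of the pairs with a distinguished straight or flipped link. In both cases we additionally choose one of the $2|\Gamma|$ flags $f$ of the link, and we let $f'$ be its partner.

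A straight link then splits $(T,g)$ into an ordered pair of branches of the same twist $\gamma$. The link and its vertices contribute $\varepsilon v_\gamma$.

For a flipped link we have $gf=\gamma f'$ for a unique $\gamma$. Then $gf'=\gamma f$, and so $g^2f=f$. The half of $T$ containing $f$, with the automorphism $g^2$, is a branch of twist $1$ whose root kind satisfies $\kappa\sim\kappa$. This branch and $\gamma$ can be chosen freely, and they determine $(T,g)$. The branch contributes $\psi_2$ of its weight. Since $g$ acts on the vertices of the link as $\gamma$ does on $V_0$, the link again contributes $\varepsilon v_\gamma$. Dividing by $2|\Gamma|$ gives (\ref{tree}).
\end{proof}

\subsection{Cancelling short cycles}\label{cancel}

Let $\mathcal C_2$ be the class of spherical maps with faces of degree $2$ or $4$, excluding the single edge and the $2$-cycle. Let $\mathcal C_4$ be the class of simple quadrangulations with at least three faces, which excludes the paths with two edges and the $4$-cycle. In a map of $\mathcal C_d$, every face of degree $d$ is bounded by a $d$-cycle. Otherwise its set of sides would be closed under $e$, and it would be the only face.

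Let $M\in\mathcal C_d$. Each cycle of $M$ bounds two open discs. A \emph{cut} is a $d$-cycle such that neither disc is a face. Two cuts \emph{cross} if one of them has an edge in each of the two discs of the other. A \emph{marking} is a set of pairwise non-crossing cuts.

We regard the maps of $\mathcal C_d$ as pieces of a single kind, related to itself by $\sim$. The ports are the faces of degree $d$, the flags are their sides, and $\Gamma=\Gamma_d$ acts on the vertices of a two-coloured $d$-cycle. For $d=2$ we have $v_1=v_b=x_1y_1$. For $d=4$ we have
\[
v_1=x_1^2y_1^2,\qquad v_b=x_1^2y_2,\qquad v_w=x_2y_1^2,\qquad v_{bw}=x_2y_2.
\]
We \emph{glue} an assembly by removing the linked faces and identifying their boundaries as the links prescribe. Each link leaves a $d$-cycle, its \emph{seam}. The next lemma is proved in Appendix \ref{appmark}.

\begin{lemma}\label{markings}
Gluing an assembly gives a map of $\mathcal C_d$ in which the seams are distinct and form a marking. Every marked map of $\mathcal C_d$ arises in this way, and isomorphisms of assemblies correspond bijectively to isomorphisms of the resulting marked maps.
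\end{lemma}

Let $\mathcal T_d$ be the series $\mathcal T$ for these pieces, with $\varepsilon=-1$. By Lemmas \ref{fibre} and \ref{markings}, it is the mass of the pairs $(M,g)$ with $M\in\mathcal C_d$, where the monomial of $(M,g)$ is multiplied by
\[
\mu(M,g):=\sum_{L}(-1)^{\text{number of $g$-orbits in }L}
\]
and $L$ ranges over the $g$-invariant markings. We call a cut \emph{free} if it crosses no other cut.

\begin{lemma}\label{toggle}
If $M$ has no cut, then $\mu(M,g)=1$. If $M$ has a free cut, then $\mu(M,g)=0$.
\end{lemma}

\begin{proof}
In the first case the empty marking is the only one. In the second, let $\Omega$ be the $g$-orbit of a free cut. All cuts in $\Omega$ are free, and an invariant marking either contains $\Omega$ or is disjoint from it. So adding or removing $\Omega$ is an involution on the invariant markings, and it reverses the sign.
\end{proof}

\begin{lemma}\label{free}
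Let $M\in\mathcal C_d$ be a quadrangulation that has a cut. Then $M$ has a free cut, unless $d=4$ and $M$ has only two vertices of some colour.
\end{lemma}

\begin{proof}
Let $d=2$, and let $p,q$ be the vertices of a cut. Choose two edges between $p$ and $q$ that bound a disc containing no further such edge. They form a cut, as $M$ has no face of degree $2$. A cut crossing it would have an edge in each of its discs, and would therefore have the vertices $p$ and $q$. Our choice excludes this.

Let $d=4$, and suppose that a cut $C$ is crossed by $C'$. Since $M$ is simple and bipartite, $C$ has no chord. So $C'$ has a vertex in each open disc of $C$. These two vertices are opposite on $C'$. The other two vertices $p,q$ of $C'$ lie on $C$, and they are opposite there because they have the same colour. Thus a cut can be crossed only if two opposite vertices of it have a common neighbour in each of its discs.

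In particular, $p$ and $q$ have $k\geq4$ common neighbours $r_1,\dots,r_k$, listed in cyclic order. The paths $p\,r_i\,q$ divide the sphere into $k$ regions. If all regions are faces, then $M$ is $K_{2,k}$, and we are in the exceptional case. Otherwise, the boundary $p\,r_i\,q\,r_{i+1}$ of some region is a cut. The vertices $p,q$ have no common neighbour in that region. The vertices $r_i,r_{i+1}$ have none in the complementary disc, where a third path $p\,r_j\,q$ separates them. Hence this cut is free.
\end{proof}

\begin{proposition}\label{radial}
The index of the radial maps of $3$-connected planar graphs is tractable.
\end{proposition}

\begin{proof}
We first show that if the index $Z$ of $\mathcal C_d$ is tractable, then so is $\mathcal T_d$. No piece is a $d$-cycle. So apart from any given port and its vertices, a piece has at least two faces, or a face and a vertex. The weight of a branch with $j$ pieces therefore has size at least $2j-(j-1)>j$. This gives the finiteness assumed in Section \ref{trees}. It also shows that the substitution $\sigma$ does not decrease sizes, and that $N$ iterations of (\ref{branch}) determine the masses of the branches in $\mathcal R_N$.

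Since $a_{1,\gamma}v_\gamma$ has size at most $5$, we need only the terms of $Z$ of size at most $N+5$. We differentiate these terms and divide by $v_\gamma$ before passing to $\mathcal R_N$. All other operations in (\ref{branch}) and (\ref{tree}) are carried out in $\mathcal R_N$, and they are efficient. By Lemma \ref{thin}, the result contains every term of $\mathcal T_d$ of size at most $N$.

Now Proposition \ref{base} gives the index of $\mathcal C_2$, after subtracting the two excluded maps. In $\mathcal T_2$, set all variables $a^{(2)}_{\ell,\gamma}$ to zero. Every $2$-cycle of a quadrangulation is a cut, so by Lemmas \ref{toggle} and \ref{free} we are left with the index of the simple quadrangulations. Deleting the terms with at most two faces gives the index of $\mathcal C_4$, from which we obtain $\mathcal T_4$.

Finally, keep those terms of $\mathcal T_4$ that have at least four vertices of each colour. By Lemmas \ref{toggle} and \ref{free}, they form the index of the simple quadrangulations with that many vertices in which every $4$-cycle bounds a face. These are the required maps by the first fact of Section \ref{strategy}.
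\end{proof}

\begin{example}
Let us count simple quadrangulations by faces, using the variable $t$. There are four quadrangulations with two faces. The two maps with one face of each degree contribute $t(a^{(2)}_{1,1}+a^{(2)}_{1,b})$ to the index of $\mathcal C_2$, so both branch series begin with $2t$. The coefficient of $t^2$ in (\ref{tree}) is thus $4-4+\frac14\cdot2\cdot(4-2)=1$. Indeed, only one of the four is simple, namely the $4$-cycle.
\end{example}

In the index of a class of $3$-connected graphs, we use $x_\ell$ for an orbit of $\ell$ vertices. For an orbit of $\ell$ edges we use $a_{\ell,\tau}$ if $g^\ell$ reverses these edges, and $a_{\ell,1}$ otherwise. We can now prove Pak's conjecture.

\begin{theorem}\label{polyhedra}
The index of the $3$-connected planar graphs is tractable. The number of unlabelled $3$-connected planar graphs with $n$ vertices and $m$ edges is computable in time polynomial in $n$, and so is the number of unlabelled plane triangulations with $n$ vertices.
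\end{theorem}

\begin{proof}
By the second fact of Section \ref{strategy}, these graphs have the same isomorphisms as their radial maps. The twists $1$ and $b$ fix the black corners of a face, while $w$ and $bw$ exchange them. In the index of Proposition \ref{radial} we therefore put $y_\ell=1$, and we replace $a^{(4)}_{\ell,\gamma}$ by $a_{\ell,1}$ for $\gamma\in\{1,b\}$ and by $a_{\ell,\tau}$ otherwise. A graph with $m$ edges comes from terms of size $2m+2$, so the resulting index is tractable.

After the substitution $x_\ell\mapsto t^\ell$, $a_{\ell,\gamma}\mapsto z^\ell$, the coefficient of $t^nz^m$ is the desired number. For $n\geq4$, the plane triangulations are the $3$-connected planar graphs with $3n-6$ edges.
\end{proof}

\section{Counting for planar graphs}\label{graphs}

Automorphisms of arbitrary planar graphs can have any cycle type, so their index has superpolynomially many terms. We avoid expanding it and only evaluate it at suitable arguments.

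Fix a class $\mathcal H$ of $3$-connected graphs with a tractable index $Z_{\mathcal H}$.

\subsection{Counting for $2$-connected graphs}

We apply Section \ref{trees} with $\varepsilon=1$ and with $\Gamma=\{1,\tau\}$ acting on the two ends of an edge. Thus $v_1=x_1^2$ and $v_\tau=x_2$. The pieces are multigraphs whose edges are either \emph{real} or \emph{virtual}. The virtual edges are the ports, and the flags of a port are its two orientations. Each real edge contributes a factor $z$. There are three kinds.
\begin{enumerate}
\item Kind $\mathsf R$ consists of the graphs in $\mathcal H$.
\item Kind $\mathsf S$ consists of the cycles of length at least three.
\item Kind $\mathsf P$ consists of the \emph{bonds}. These have two vertices joined by at least three edges, at most one of which is real.
\end{enumerate}
All links are allowed, except between two cycles or between two bonds. Every piece has at least three edges, so each monomial arises from finitely many assemblies.

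We use Tutte's decomposition theorem \cite{tutte66,ce} in the following form. If $\mathcal H$ is the class of all $3$-connected graphs, then the vertices and real edges of an assembly without unlinked ports form a $2$-connected graph, and every $2$-connected graph arises in this way. Moreover, each isomorphism between two such graphs is induced by exactly one isomorphism of their assemblies. (The theorem is usually stated for multigraphs. Our restriction on bonds selects the simple graphs: two parallel real edges in different pieces would force all pieces on the path between them to be bonds.)

A \emph{block} of a graph is a maximal $2$-connected subgraph or a bridge. Let $\mathcal G(\mathcal H)$ be the class of graphs in which all $3$-connected pieces of all blocks belong to $\mathcal H$. The index of the possible blocks, in the variables $x_\ell$ and $z$, is
\[
B:=\tfrac z2(x_1^2+x_2)+\mathcal T|_{a=0}.
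\]

Fix $n$, and put $\mathcal S:=\mathbb Q[t,z,\xi]/(t^{n+1},z^{n^2+1},\xi^2)$. Let $I$ be the ideal generated by $t$ and $\xi$, so that $I^{n+2}=0$. For $q\in I$, we write $f[q]$ for the result of substituting $x_\ell\mapsto\psi_\ell q$ and $a_{\ell,\gamma}\mapsto0$ in $f$. This operation respects sums, products and every $\psi_k$. It annihilates each monomial with more than $n+1$ vertices.

\begin{lemma}\label{blocks}
Given $q\in I$, we can compute $B[q]$ efficiently.
\end{lemma}

\begin{proof}
We apply $[q]$ to (\ref{branch}) and (\ref{tree}). Only those branches contribute in which the root port is the only unlinked port. Each of them contains a piece other than a bond, and hence a vertex outside the root port. Thus $Y_{\kappa,\gamma}[q]\in I$, and the same holds for all iterates. On a path from the root, at least every second piece is not a bond and adds a new vertex. So $2n+3$ iterations of (\ref{branch}) suffice.

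It remains to evaluate $Z_\kappa$ and $v_\gamma^{-1}\partial Z_\kappa/\partial a_{1,\gamma}$ at $x_\ell=\psi_\ell q$ and at given values $a_{\ell,\gamma}\in I^\ell$. Each orbit of edges is either virtual or real, so $Z_{\mathsf R}$ is obtained from $Z_{\mathcal H}$ by substituting $a_{\ell,\gamma}+z^\ell$ for $a_{\ell,\gamma}$. The same substitution relates their derivatives. Only graphs with at most $n+3$ vertices contribute, and we can list the corresponding terms of $Z_{\mathcal H}$ by assumption. Cycles are treated in the same way, by listing the $2k$ automorphisms of the $k$-cycle.

An automorphism of a bond consists of an element $\delta\in\Gamma$, which acts on the two vertices, and a permutation of the virtual edges. An $\ell$-cycle of this permutation has twist $\delta^\ell$. Hence
\[
Z_{\mathsf P}=\frac12\sum_{\delta\in\Gamma}v_\delta\Bigl(zE_{2,\delta}+(1+z)\sum_{k\geq3}E_{k,\delta}\Bigr),
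\]
where $E_{k,\delta}$ is the cycle index of the symmetric group of degree $k$ in the variables $a_{\ell,\delta^\ell}$. These indices satisfy
\[
E_{0,\delta}=1,\qquad kE_{k,\delta}=\sum_{\ell=1}^k a_{\ell,\delta^\ell}E_{k-\ell,\delta}.
\]
The derivative $\partial E_{k,\delta}/\partial a_{1,\gamma}$ is $E_{k-1,\delta}$ if $\gamma=\delta$, and zero otherwise. The value of $E_{k,\delta}$ lies in $I^k$ and vanishes for $k>n+1$. So the recurrence yields all required values efficiently.
\end{proof}

\subsection{Counting for arbitrary graphs}

Let $G$, $C$ and $C^\bullet$ be the generating functions of the unlabelled graphs in $\mathcal G(\mathcal H)$ that are, respectively, arbitrary, connected, and connected with a root vertex. Here $t$ counts vertices and $z$ counts edges. Put $B':=\partial B/\partial x_1$ and $\Exp(f):=\exp(\sum_{k\geq1}\psi_kf/k)$. The classical block decomposition \cite{hp,bll} gives
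\begin{equation}\label{classical}
C^\bullet=t\,\Exp(B'[C^\bullet]),\qquad C=C^\bullet+B[C^\bullet]-C^\bullet B'[C^\bullet],\qquad G=\Exp(C).
\end{equation}
The first equation describes the multiset of blocks at the root. The three terms in the second count connected graphs with a distinguished vertex, with a distinguished block, and with a distinguished incidence between a vertex and a block.

\begin{proposition}\label{transfer}
The number of unlabelled graphs in $\mathcal G(\mathcal H)$ with $n$ vertices and $m$ edges is computable in time polynomial in $n$. The same holds for the connected and for the $2$-connected graphs in the class.
\end{proposition}

\begin{proof}
For $n\geq3$, the number of $2$-connected graphs is a coefficient of $B[t]$. Next, let $q\in I$ be free of $\xi$. Since $\psi_\ell\xi=0$ for $\ell\geq2$, we have
\[
B[q+\xi]=B[q]+\xi B'[q],
\]
so Lemma \ref{blocks} computes both $B[q]$ and $B'[q]$. In the first equation of (\ref{classical}), the coefficient of $t^k$ on the right depends only on lower coefficients of $C^\bullet$. Thus $n$ iterations determine $C^\bullet$ in $\mathcal S$, and the other two equations give $C$ and $G$. The whole computation is efficient, so Section \ref{types} turns it into a polynomial time algorithm.
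\end{proof}

\begin{theorem}\label{planar}
The numbers of unlabelled planar graphs, of unlabelled connected planar graphs and of unlabelled $2$-connected planar graphs with $n$ vertices and $m$ edges are computable in time polynomial in $n$. The same holds for graphs without a $K_{3,3}$-minor.
\end{theorem}

\begin{proof}
A $3$-connected graph is a minor of a given graph if and only if it is a minor of one of the $3$-connected pieces of its blocks. This applies to $K_5$ and $K_{3,3}$. So the planar graphs form the class $\mathcal G(\mathcal H)$, where $\mathcal H$ consists of the $3$-connected planar graphs. The first claim now follows from Theorem \ref{polyhedra} and Proposition \ref{transfer}.

A $3$-connected graph has no $K_{3,3}$-minor if and only if it is planar or equal to $K_5$ \cite{hall}. Adding one graph to $\mathcal H$ keeps its index tractable, which proves the second claim.
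\end{proof}

\section{Conclusions}

We have shown that unlabelled polyhedra and planar graphs can be counted in polynomial time. We have not optimized the exponent, which is large, and we have not implemented the algorithm. Since the count relies on cancellation, it does not directly give a uniform sampler. It would also be interesting to treat graphs embeddable in a fixed surface other than the sphere. There a short cycle need not separate the surface, and a $3$-connected graph may have several embeddings, so both the cancellation and the passage from maps to graphs would need new arguments.

\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{fibre}}\label{appmass}

\begin{proof}
Fix $A\in\mathcal K$ with $A_0\cong B$. The group $\Aut(A)$ acts on the $|\Aut(B)|$ isomorphisms $A_0\to B$. Its orbits are the isomorphism types in $\mathcal K_B$ that come from $A$, and the stabilizers are their automorphism groups. By the orbit-stabilizer theorem, these types together contribute $\mathrm{wt}(A)\,|\Aut(B)|/|\Aut(A)|$ to $\mass(\mathcal K_B)$. Now divide by $|\Aut(B)|$ and sum over $A$.
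\end{proof}

\subsection{Proof of Lemma \ref{markings}}\label{appmark}

\begin{proof}
We first note that the definition of crossing is symmetric. If a cycle $C'$ lies in one closed disc of $C$, then the other open disc of $C$ avoids $C'$. It therefore lies in one disc of $C'$, and $C$ lies in the closure of that disc.

Consider a single link between $M_1,M_2\in\mathcal C_d$. Gluing gives a spherical map $M$ with a seam $C$. Neither $M_i$ is a $d$-cycle, so both open discs of $C$ contain an edge, and $C$ is a cut. For $d=4$ the map $M$ is simple. Indeed, new parallel edges would have both ends on $C$, but $C$ has no chord in either $M_i$. Hence $M\in\mathcal C_d$. Conversely, let $C$ be a cut of a map $M\in\mathcal C_d$. Replacing either open disc of $C$ by a face gives two maps $M_1,M_2$. Each properly contains a $d$-cycle, and so belongs to $\mathcal C_d$. These two operations are inverse to each other.

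Next, a $d$-cycle $C'\neq C$ that lies in a closed disc of $C$ belongs to exactly one of the two maps, say $M_1$. One open disc of $C'$ is the same in $M$ and in $M_1$. The other contains an edge of $C$, and so it is a face in neither map. Thus $C'$ is a cut of $M$ if and only if it is a cut of $M_1$. Two cuts of $M_1$ cross in $M$ if and only if they cross in $M_1$. A cut of $M_1$ never crosses a cut of $M_2$, by the argument of the first paragraph. It follows that the markings of $M$ containing $C$ correspond bijectively to the pairs consisting of a marking of $M_1$ and a marking of $M_2$.

By induction on the number of links, every assembly therefore gives a marked map with distinct seams, and every marked map is obtained. Finally, consider an isomorphism between two such marked maps, and choose a seam of the first. It is sent to a seam of the second. The restrictions to the two closed discs extend uniquely over the faces that cap them, and these extensions respect the link. By induction, they come from unique isomorphisms of the two subtrees. Together these form the unique isomorphism of assemblies that induces the given one.
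\end{proof}

\end{document}
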